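\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\el}{\mathfrak{l}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\sln}{\mathfrak{sl}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\spn}{\mathfrak{sp}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Wb}{\overline{W}}

\begin{document}

\title[Commutator algebras and finite generation]
{Commutator algebras of associative algebras.\\
Almost-graded induction\\ and finite generation}
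\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Herstein asked when the Lie algebra $[A,A]$ of an associative algebra $A$
is finitely generated. The known positive results need idempotents or
nilpotent generators. In this article the question is answered for all
algebras over a noetherian commutative ring. Over a field of characteristic
different from $2$ the answer is that the commutator ideal $I$ has to be a
finitely generated algebra and $[I,I]$ has to be of finite codimension in
$[A,A]$. In particular, for a noncommutative simple algebra $[A,A]$ is
finitely generated if and only if $A$ is. For algebras with involution a
sufficient condition is obtained which covers all finitely generated simple
algebras. The proof is an induction over the level, similar to those in the theory
of almost-graded Lie algebras.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{S:intro}

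Every associative algebra $A$ is a Lie algebra under the commutator. If $A$
has an involution, its skew elements form a Lie subalgebra $K$. The derived
algebras $[A,A]$ and $[K,K]$ are the natural generalizations of the
classical Lie algebras. Their systematic study was begun by Herstein
\cite{H61}, \cite{H69}. For simple $A$ they are, apart from cases of small
dimension, simple modulo their centers. Many infinite-dimensional Lie
algebras of geometric origin are of this kind, for example algebras of
differential operators and of matrix-valued currents.

\smallskip
Here we are concerned with finite generation. This property does not pass
from $A$ to $[A,A]$, as the free algebra on two generators shows. The
question \emph{when $[A,A]$ and $[K,K]$ are finitely generated Lie
algebras} goes back to Herstein, see \cite{AAJZ}, \cite{AH}.

The following was known for finitely generated algebras over a field of
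characteristic $\ne2$. Alahmadi, Alsulami, Jain and Zelmanov \cite{AAJZ}
proved that $[A,A]$ is finitely generated if there is an idempotent $e$
with $AeA=A(1-e)A=A$. They proved the same for $[K,K]$ if $ee^*=e^*e=0$ and
$AeA=A(1-e-e^*)A=A$. Alahmadi and Alsulami \cite{AA} showed that all
derived powers of $A$ are finitely generated if $A$ is generated by
finitely many nilpotent elements. Alahmadi and Alharthi \cite{AH} treated
the derived powers of $K$ for nil algebras. None of these theorems applies
to an algebra without zero divisors. To our knowledge the question has
remained open even for simple algebras. For Lie algebras of vector fields on
smooth affine varieties the corresponding question was settled recently by
Bouaziz \cite{Bou}, by geometric methods.

\smallskip
To state the results, suppose for the moment that the base is a field of
characteristic $\neq 2$. The general setting is fixed in
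Section~\ref{S:alg}. Let $I$ be the ideal generated by $[A,A]$.

Our first result, Theorem~\ref{T:small}, says that if $A$ is finitely
generated and $A/I$ is finite-dimensional, then all derived powers of $A$
are finitely generated. The same holds for the derived powers of $K$ if the
largest quotient of $A$ satisfying the standard identity of degree four is
finite-dimensional. This contains the four theorems quoted above. It
applies to every finitely generated simple algebra.

Our main result is Theorem~\ref{T:main}. For an arbitrary algebra $A$, the
Lie algebra $[A,A]$ is finitely generated if and only if
\begin{equation}\label{E:crit}
I\ \text{is a finitely generated algebra}\quad\text{and}\quad
\dim\,[A,A]/[I,I]<\infty .
\end{equation}
The theorem is proved over every noetherian commutative ring, hence also
for rings. If $2$ is not invertible, a third condition has to be added.
This settles the question for $[A,A]$. For $[K,K]$ we settle it for simple
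algebras not satisfying the standard identity of degree four, but we do not
obtain a necessary and sufficient condition in general. The appendix shows
that none of the conditions can be omitted.

\smallskip
The method has a parallel in Schlichenmaier's work on multipoint Lax operator
algebras \cite{Sch}, which builds on the almost-gradings of Krichever and
Novikov \cite{KN}. Its guiding idea is that an induction over the level
does not need a grading. It is enough that the degree is additive up to a
constant $S$ which is independent of the elements involved. In
\cite[Sect.~7]{Sch} this is used to classify cocycles, and at the end of
\cite[Sect.~3]{Sch} to approximate elements by sums of commutators. Finite
generation is not considered there.

In our situation the level is the length of words in the generators.
We want to write a commutator of high level as a sum of brackets of
commutators of lower level. For this the relations of $A$ have to be used,
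and they raise the length. In Section~\ref{S:alm} we show that the increase
is bounded by a constant $S$, and that \emph{the same $S$ works however
long both entries of the brackets are required to be}. If both entries are
longer than $S$, then each of them is shorter than the commutator we
started with. The resulting induction is carried out in
Section~\ref{S:ind}. The other ingredients are classical: Herstein's
calculations with Lie ideals, which are also used in \cite{AA}, \cite{AH},
and the theorems of Shirshov, Amitsur and Posner on polynomial identities.

\section{The algebras}\label{S:alg}

\subsection{Commutator algebras}

Let $\Phi$ be a noetherian commutative ring. An \emph{algebra} is an
associative $\Phi$-algebra, not necessarily with unit. We call a
$\Phi$-module, or an algebra, \emph{finite} if it is finitely generated as
a module. By $A^1$ we denote $A$ with a unit adjoined. We set $[a,b]=ab-ba$
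and $a\circ b=ab+ba$. For subsets $U,V$ the symbol $[U,V]$ denotes the span
of the commutators. The derived powers of a Lie algebra are $\g^{(0)}=\g$
and $\g^{(i+1)}=[\g^{(i)},\g^{(i)}]$.

We treat two cases in parallel.

\smallskip\noindent
{\bf Case (L).} $A$ is any algebra, and $\theta=\mathrm{id}_A$.

\smallskip\noindent
{\bf Case (S).} $\frac12\in\Phi$, the algebra $A$ has a $\Phi$-linear
involution $*$, and $\theta(a)=a-a^*$.

\smallskip\noindent
In both cases we set
\begin{equation}
\g(A):=\theta(A),\qquad \el(A):=\theta([A,A]).
\end{equation}
Thus $\g(A)$ is the Lie algebra $A$ in case (L) and the Lie algebra $K$ of
skew elements in case (S). We have $\g(A)^{(1)}\subseteq\el(A)$, with
equality in case (L). We will use the identities
\begin{gather}
[ab,c]=[a,bc]+[b,ca],\label{E:cyc}\\
[r,w]a=[r,wa]-w[r,a],\qquad a[r,w]=[r,aw]-[r,a]w.\label{E:leib}
\end{gather}

\subsection{Lie ideals}

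Define the multilinear polynomial
\begin{equation}
p:=\begin{cases}
[y_1,y_2]&\text{in case (L)},\\
[y_1\circ y_2,y_3]\,[y_4\circ y_5,y_6]&\text{in case (S)}.
\end{cases}
\end{equation}
For an ideal $W$ of the Lie algebra $\g(A)$, let $\Wb$ be the associative
subalgebra generated by $W$. Let $J(W)$ be the ideal of $A$ generated by
the values of $p$ on $W$. In case (S) the elements $[u\circ v,w]$ with
$u,v,w\in W$ are symmetric, hence $J(W)^*=J(W)$. The next lemma is
essentially due to Herstein, see \cite{H69}.

\begin{lemma}\label{L:her}
We have $J(W)\subseteq\Wb$ and $\theta([\Wb,A])\subseteq W$.
\end{lemma}

\begin{proof}
For $u\in W$ and $a\in A$ we have $\theta([u,a])=[u,\theta(a)]\in W$. By
\eqref{E:cyc} the elements $z$ with $\theta([z,A])\subseteq W$ form a
subalgebra. This gives the second inclusion.

In case (L) we have $[\Wb,A]\subseteq\Wb$. For $r,w\in W$ and $a,b\in A^1$
the element $[r,w]b$ lies in $\Wb$ by \eqref{E:leib}. Hence so does
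$a[r,w]b=[r,w]ba+[a,[r,w]b]$.

In case (S) let $r=u\circ v$ with $u,v\in W$. For skew $k$ and symmetric
$s$ we have
\[
[r,k]=[u,k]\circ v+u\circ[v,k],\qquad
[r,s]=[u,v\circ s]+[v,u\circ s].
\]
As $u\circ s$ and $v\circ s$ are skew, this shows $[r,A]\subseteq\Wb$. By
\eqref{E:leib}, both $A^1[r,w]$ and $[r,w]A^1$ are contained in $\Wb$ for
$w\in W$. So $A^1[r,w][r',w']A^1\subseteq\Wb$ for any two such pairs.
\end{proof}

\subsection{Polynomial identities}\label{S:pi}

A multilinear polynomial is \emph{monic} if one of its coefficients is $1$.
An algebra is \emph{PI} if it satisfies a monic multilinear identity. We
use the following three theorems, for which \cite{Row} is a general
reference.

\smallskip\noindent
{\bf Shirshov's theorem} \cite{Shi}. Let $B$ be a PI algebra generated by a
finite set $X$. There are $d,h$ such that $B$ is spanned by the products
$v_1^{k_1}\cdots v_h^{k_h}$, where $k_j\ge0$ and the $v_j$ are words in $X$
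of length at most $d$.

\smallskip\noindent
{\bf Amitsur's theorem} \cite{Ami}. If the skew elements of an algebra with
involution satisfy a monic multilinear identity, then the algebra is PI.

\smallskip\noindent
{\bf Posner's theorem}, in the form due to Rowen and others. A prime PI
algebra has a nonzero center. Inverting the nonzero central elements gives
a simple algebra which is finite-dimensional over its center.

\smallskip\noindent
Recall also that an ideal which is maximal among those disjoint from a
nonempty multiplicatively closed set is prime. In particular, an element
lying in all prime ideals above an ideal $J$ is nilpotent modulo $J$.

\begin{lemma}\label{L:fin}
Let $B$ be a finitely generated PI algebra. If all prime quotients of $B$
are finite, then $B$ is finite.
\end{lemma}

\begin{proof}
For $b\in B$ consider the elements $f(b)$, where $f$ is a monic polynomial
in one variable without constant term. They form a multiplicatively closed
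set. It meets every prime ideal, because $b$ is integral in every prime
quotient. Hence it contains $0$. So all elements of $B$ are integral, and
Shirshov's theorem gives the claim.
\end{proof}

\begin{lemma}\label{L:split}
Let $B$ be a prime algebra and $T\neq0$ an ideal which is PI.

\noindent
(a) There is an embedding $B\subseteq M_k(E)$, with $E$ an algebraically
closed field, such that $T$ spans $M_k(E)$ over $E$.

\noindent
(b) If $\frac12\in\Phi$ and $B$ has an involution preserving $T$, the
embedding can be chosen such that the skew elements of $T$ span
$\gl_k(E)$, $\so_k(E)$ or $\spn_k(E)$.
\end{lemma}

\begin{proof}
The algebra $T$ is prime. Let $Z$ be its center and $Q$ the simple algebra
given by Posner's theorem. For $z\in Z$, $b\in B$ and $t\in T$ we have
$[z,b]t=0$. So $Z$ is central in $B$, and its nonzero elements are not zero
divisors in $B$. The map $b\mapsto (bz)z^{-1}$, with $0\ne z\in Z$, embeds
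$B$ into $Q$. Extending the center of $Q$ to its algebraic closure gives
(a).

For (b) note that $z^{-1}=z^*(zz^*)^{-1}$. Hence the skew elements of $T$
span those of $Q$ over the field $E_0$ of symmetric central elements of
$Q$. Let $E$ be the algebraic closure of $E_0$. By the classification of
involutions \cite[\S2]{KMRT}, the algebra $Q\otimes_{E_0}E$ is $M_k(E)$
with the transpose or the symplectic involution, or it is
$M_k(E)\times M_k(E)^{\mathrm{op}}$ with the exchange involution. In the
last case we project to the first factor.
\end{proof}

\subsection{Small algebras}

Let $\delta_0(y)=y$, and let $\delta_{j+1}$ be the commutator of two copies
of $\delta_j$ in disjoint sets of variables. The values of $\delta_j$ on a
Lie algebra span its $j$-th derived power. Set
\begin{equation}
q_j:=p(\delta_j,\ldots,\delta_j),
\end{equation}
again with disjoint sets of variables. It is a monic multilinear polynomial
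with integer coefficients. Let
$s_4=\sum_\sigma\operatorname{sgn}(\sigma)\,y_{\sigma(1)}\cdots
y_{\sigma(4)}$ be the standard polynomial of degree four.

\begin{definition}\label{D:small}
Let $P(A)$ be the ideal generated by the values on $A$ of $\delta_3$ in
case (L), and of $s_4$ in case (S). The algebra $A$ is called \emph{small}
if it is finitely generated and $A/P(A)$ is finite.
\end{definition}

\begin{proposition}\label{P:prime}
Let $T$ be an ideal of an algebra $B$, with $T^*=T$ in case (S). Let $\p$
be a prime ideal of $B$ which does not contain $T$, but contains the values
of some $q_j$ on $\g(B)\cap T$. Then $P(B)\subseteq\p$.

In case (L), moreover, the derived Lie algebra of $B/\p$ is nilpotent, and
it is zero if $\frac12\in\Phi$.
\end{proposition}

\begin{proof}
In case (L) we have $q_j=\delta_{j+1}$. By Lemma~\ref{L:split}(a) we get
$B/\p\subseteq M_k(E)$, and by multilinearity $\gl_k(E)$ is solvable. Hence
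either $k=1$, or $k=2$ and $E$ has characteristic $2$. In the second case
$[\sln_2(E),\sln_2(E)]$ consists of scalars. All claims follow.

In case (S) we first show that $B/\p\subseteq M_k(E)$, where $q_j$ vanishes
on one of $\gl_k(E)$, $\so_k(E)$, $\spn_k(E)$. If $\p^*=\p$, this follows
from Amitsur's theorem and Lemma~\ref{L:split}(b). If $\p^*\ne\p$, then
$\p^*\not\subseteq\p$, and so the ideal $T\cap\p^*$ has a nonzero image in
$B/\p$. Each of its elements $y$ is congruent modulo $\p$ to
$y-y^*\in\g(B)\cap T$. Hence this image satisfies $q_j$, and
Lemma~\ref{L:split}(a) applies.

Suppose $k\ge3$. The Lie algebras $\so_k(E)\subseteq\gl_k(E)$ and
$\spn_k(E)$ are perfect. Thus $p$ vanishes on $\so_k(E)$ or on $\spn_k(E)$.
But $p(u,u,v,u,u,v)=4[u^2,v]^2$ is nonzero for $u=e_{12}-e_{21}$ and
$v=e_{23}-e_{32}$ in $\so_k(E)$. It is also nonzero for the block matrices
$u=\operatorname{diag}(e_{11},-e_{11})$ and
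$v=\operatorname{diag}(e_{12}+e_{21},-e_{12}-e_{21})$ in $\spn_k(E)$, where
$k\geq4$. Therefore $k\le2$, and $M_k(E)$ satisfies $s_4$.
\end{proof}

\begin{corollary}\label{C:small}
In case (L) let $\frac12\in\Phi$. A finitely generated algebra whose
largest commutative quotient is finite is small.
\end{corollary}

\begin{proof}
By Proposition~\ref{P:prime}, with $T=B=A$, the prime quotients of $A/P(A)$
are commutative, hence finite. Apply Lemma~\ref{L:fin}.
\end{proof}

\section{The almost-graded structure}\label{S:alm}

\subsection{The statements}\label{S:stat}

In this section $A$ is a small algebra, and an integer $i\geq1$ is fixed.
Choose a surjection $\pi:\F\to A$ from the free algebra without unit on a
finite set $X$. In case (S) we take $X$ to consist of pairs of letters
$x,x^*$. Then $\F$ has an involution, and we choose $\pi$ compatible with
it.

The algebra $\F$ is graded by the length $|w|$ of words. Let $\F_{\le n}$
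and $\F_{>n}$ be the spans of the words of length $\le n$ and $>n$
respectively. The elements of
\begin{equation}
A_n:=\pi(\F_{\le n})
\end{equation}
are said to have \emph{level} at most $n$. Each $A_n$ is finite, and
$A_nA_{n'}\subseteq A_{n+n'}$. For $m\geq0$ we set
\begin{equation}\label{E:UW}
U_m:=\g(\F)^{(i)}\cap\F_{>m},\qquad W_m:=[U_m,U_m],\qquad J_m:=J(W_m).
\end{equation}
Here $U_m$ and $W_m$ are graded ideals of the Lie algebra $\g(\F)$, and
$J_m$ is a graded ideal of $\F$. By construction,
\begin{equation}\label{E:q}
\text{all values of } q_{i+1}\text{ on }\g(\F)\cap\F_{>m}\text{ lie in }J_m.
\end{equation}

The following theorem resembles the almost-grading of \cite{Sch}. Modulo
lower level, an element of high level can be lifted to $J_m$ with a bounded
shift of the degree.

\begin{theorem}\label{T:alm}
There is a constant $S\geq 0$ with the following property. For every
$m\ge0$ there is an $n_0$ such that
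\begin{equation}\label{E:alm}
A_n\ \subseteq\ A_{n-1}+\pi\bigl(J_m\cap\F_{\le n+S}\bigr),
\qquad n\ge n_0 .
\end{equation}
\end{theorem}

The essential point is that $S$ does not depend on $m$. The proof rests on
two propositions.

\begin{proposition}\label{P:PI}
For every $m$ the algebra $\F/J_m$ is PI.
\end{proposition}

\begin{proposition}\label{P:nil}
For every $c\in P(\F)$ there is an $M\geq1$ such that $(tc)^M\in J_m$ for
all $m\ge 0$ and all $t\in\F_{>m}$.
\end{proposition}

\subsection{The proofs}

\begin{proof}[Proof of Proposition~\ref{P:PI}]
The image of $\F_{>m}$ in $\F/J_m$ is PI. In case (L) this is \eqref{E:q}.
In case (S) it follows from \eqref{E:q} and Amitsur's theorem. Take a monic
multilinear identity of this image, and replace each variable by a product
of $m+1$ new variables. The result is a monic multilinear identity of
$\F/J_m$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:nil}]
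Let $\F'$ be the free algebra obtained by adding to $X$ a letter $\tau$,
and in case (S) also $\tau^*$. Let $T$ be the ideal generated by the new
letters. Let $J'$ be the ideal generated by the values of $q_{i+1}$ on
$\g(\F')\cap T$. By Proposition~\ref{P:prime}, a prime ideal containing
$J'$ contains $T$ or $P(\F')$. In either case it contains $\tau c$. Hence
$(\tau c)^M\in J'$ for some $M$, which was found without reference to $m$
or $t$.

Now let $t\in\F_{>m}$. Consider the homomorphism $\F'\to\F$ which fixes $X$
and sends $\tau$ to $t$, and in case (S) sends $\tau^*$ to $t^*$. It maps
$\g(\F')\cap T$ into $\g(\F)\cap\F_{>m}$. By \eqref{E:q} it maps $J'$ into
$J_m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:alm}]
First we fix $S$. Since $A/P(A)$ is finite, there is an $\ell\ge2$ with
$A=A_{\ell-1}+P(A)$. We have $P(A)=\pi(P(\F))$. So for each of the finitely
many words $s$ of length $\ell$ we can choose $c_s\in P(\F)$ with
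\begin{equation}\label{E:cs}
\pi(s)-\pi(c_s)\in A_{\ell-1}.
\end{equation}
Choose $D\ge\ell$ such that all $c_s$ lie in $\F_{\le D}$. Choose $M$ such
that Proposition~\ref{P:nil} holds for all $c_s$. We set
\begin{equation}
S:=M\,(D-\ell).
\end{equation}

Now let $m$ be given. By Proposition~\ref{P:PI}, Shirshov's theorem applies
to $\F/J_m$ and yields numbers $d,h$. Set $e:=m+\ell+1$ and $n_0:=hdMe$,
and let $n\ge n_0$. As $J_m$ is graded, every word of length $n$ is
congruent, modulo $J_m\cap\F_{\le n}$, to a linear combination of words
\[
w=v_1^{k_1}\cdots v_h^{k_h},\qquad |v_j|\le d,\quad |w|=n .
\]
It is enough to show that such a $\pi(w)$ lies in the right hand side of
\eqref{E:alm}.

For at least one $j$ we have $k_j\ge Me$. Write $v_j^e=ts$, where $s$ and
$t$ are words with $|s|=\ell$ and $|t|>m$. Then $w=w_1(ts)^Mw_2$ with
possibly empty words $w_1,w_2$. Put
\[
z:=w_1(tc_s)^Mw_2 .
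\]
By Proposition~\ref{P:nil} we have $z\in J_m$, and by the choice of $S$ we
have $z\in\F_{\le n+S}$. By \eqref{E:cs} both $\pi(s)$ and $\pi(c_s)$ lie
in $A_\ell$, and their difference lies in $A_{\ell-1}$. Replacing the $M$
factors $s$ by $c_s$ one at a time, we obtain $\pi(w)-\pi(z)\in A_{n-1}$.
\end{proof}

\section{Finiteness results}\label{S:res}

The following theorem is the basis for all further results. It holds in
both cases (L) and (S).

\begin{theorem}\label{T:small}
Let $A$ be small and $i\ge1$. Then $\g(A)^{(i)}$ is a finitely generated
Lie algebra, and the module $\el(A)/\g(A)^{(i)}$ is finite.
\end{theorem}

Its proof, which uses only Sections~\ref{S:alg} and~\ref{S:alm}, is given
in Section~\ref{S:ind}. Here we draw the consequences. Up to
Corollary~\ref{C:simple} we are in case (L), and $I$ denotes the
\emph{commutator ideal} of $A$, i.e.\ the ideal generated by $[A,A]$. The
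first lemma is an elementary analog of familiar facts on groups with finite
commutator subgroup.

\begin{lemma}\label{L:neu}
If $[B,B]$ is finite, then the commutator ideal of $B$ is finite.
\end{lemma}

\begin{proof}
Let $a,b\in B$, and let $C$ be the centralizer of $a$. The module
$B/C\cong[a,B]$ is finite. For $c\in C$ we have $[a,b]c=[a,bc]\in[B,B]$.
Hence $[a,b]B$ is finite. Finitely many commutators $[a,b]$ span $[B,B]$,
and the commutator ideal equals $[B,B]+[B,B]B$.
\end{proof}

\begin{lemma}\label{L:I}
Suppose that $I$ is a finitely generated algebra. If $\frac12\in\Phi$, or
if $[A,A]$ is a finitely generated Lie algebra, then $I$ is small.
\end{lemma}

\begin{proof}
By Lemma~\ref{L:fin} it suffices to show that $I/\p$ is finite for every
prime ideal $\p$ of $I$ which contains $P(I)$. Set
\[
\tilde\p:=\{a\in A\mid IaI\subseteq\p\}.
\]
This is an ideal of $A$, and $\tilde\p\cap I=\p$ because $\p$ is prime. If
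$aA^1b\subseteq\tilde\p$, then $(IaI)(IbI)\subseteq\p$, so $a$ or $b$ lies
in $\tilde\p$. Hence $B:=A/\tilde\p$ is prime. Its commutator ideal is
$I/\p\neq0$, which satisfies $q_2=\delta_3$.

We apply Proposition~\ref{P:prime}. If $\frac12\in\Phi$, then $B$ is
commutative, so no such $\p$ exists. In general $[B,B]$ is nilpotent. If it
is also finitely generated, then it is finite, and $I/\p$ is finite by
Lemma~\ref{L:neu}.
\end{proof}

We can now answer Herstein's question.

\begin{theorem}\label{T:main}
Let $A$ be an algebra over a noetherian commutative ring $\Phi$, and let
$I$ be its commutator ideal. The Lie algebra $[A,A]$ is finitely generated
if and only if the following three conditions hold.

\smallskip\noindent
(a) The associative algebra $I$ is finitely generated.

\smallskip\noindent
(b) The module $[A,A]/[I,I]$ is finite.

\smallskip\noindent
(c) The largest quotient algebra of $I$ satisfying $\delta_3=0$ is finite.

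\smallskip\noindent
If $\frac12\in\Phi$, then (c) follows from (a). If the conditions hold,
then for all $i\geq 1$ the derived power $A^{(i)}$ is finitely generated
and $[A,A]/A^{(i)}$ is finite.
\end{theorem}

\begin{proof}
Conditions (a) and (c) together say that $I$ is small. If
$\frac12\in\Phi$, then (a) implies (c) by Lemma~\ref{L:I}.

Assume (a), (b) and (c), and let $i\ge1$. By Theorem~\ref{T:small},
$I^{(i)}$ is finitely generated and $[I,I]/I^{(i)}$ is finite. By (b) the
module $[A,A]/I^{(i)}$ is finite. Since
$I^{(i)}\subseteq A^{(i)}\subseteq[A,A]$, both $[A,A]/A^{(i)}$ and
$A^{(i)}/I^{(i)}$ are finite. Generators of $I^{(i)}$, together with lifts
of module generators of $A^{(i)}/I^{(i)}$, generate $A^{(i)}$.

Conversely, assume that $W:=[A,A]$ is finitely generated. Then $W/[W,W]$ is
finite. As $[W,W]\subseteq[I,I]$, we get (b). The generators of $W$ also
generate the associative algebra $\Wb$. By Lemma~\ref{L:her},
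\[
J(W)\subseteq\Wb\subseteq I,
\]
where $J(W)$ is the ideal generated by $[W,W]$. For $B:=A/J(W)$ the module
$[B,B]$ is a quotient of $W/[W,W]$. So $I/J(W)$ is finite by
Lemma~\ref{L:neu}. Therefore $I$ is the sum of the finitely generated
algebra $\Wb$ and a finite module, which gives (a). Finally, (c) follows
from Lemma~\ref{L:I}.
\end{proof}

\begin{corollary}\label{C:ab}
Let $\frac12\in\Phi$.

\smallskip\noindent
(a) If $A$ is finitely generated and $A/I$ is finite, then all $A^{(i)}$,
$i\geq1$, are finitely generated.

\smallskip\noindent
(b) An algebra $A$ is finitely generated as a Lie algebra if and only if it
is finitely generated as an associative algebra and $A/[A,A]$ is finite.
\end{corollary}

\begin{proof}
Part (a) follows from Corollary~\ref{C:small} and Theorem~\ref{T:small}. In
(b) the conditions are clearly necessary. If they hold, then $A/I$ is
finite. So $[A,A]$ is finitely generated by (a), and then so is $A$.
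\end{proof}

\begin{example}
Part (a) applies to the group algebra of every finitely generated group
with finite abelianization, and to the enveloping algebra of every finitely
generated perfect Lie algebra.

Part (b) applies to the algebra $\mathcal D$ of differential operators on a
smooth irreducible affine variety of positive dimension in characteristic
zero. Indeed, the symbol of $[L,f]$, for a function $f$, is the contraction
of the symbol of $L$ with $df$. Such contractions span all symbols, so
$\mathcal D=[\mathcal D,\mathcal D]$ by induction on the order.
\end{example}

\begin{corollary}\label{C:simple}
Let $\Phi$ be a field or $\Z$, and let $A$ be a simple algebra.

\smallskip\noindent
(a) If $A$ is not commutative, then $[A,A]$ is finitely generated if and
only if $A$ is finitely generated.

\smallskip\noindent
(b) Suppose that $\frac12\in\Phi$ and that $A$ has an involution, with skew
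elements $K$. If $A$ is finitely generated, then so are all $K^{(i)}$,
$i\ge1$. Conversely, if $[K,K]$ is finitely generated and $A$ does not
satisfy $s_4$, then $A$ is finitely generated.
\end{corollary}

\begin{proof}
Let $A$ be finitely generated. In both cases (L) and (S), either $P(A)=A$
or $A$ is PI. A simple PI algebra is finite-dimensional over its center,
which is a field. By the Artin--Tate lemma and the Nullstellensatz it is
then finite over $\Phi$. So $A$ is small, and Theorem~\ref{T:small}
applies.

The converse in (a) follows from Theorem~\ref{T:main}, as $I=A$. For the
converse in (b) let $W=[K,K]$. By Proposition~\ref{P:prime}, with $\p=0$,
the polynomial $q_1$ does not vanish on $K$. Hence $J(W)\ne0$, and
$\Wb=A$ by Lemma~\ref{L:her}.
\end{proof}

\begin{remark}
The earlier theorems quoted in the introduction are special cases. Under
the hypotheses of \cite{AAJZ} on $[A,A]$ we have $A=I$, and under those of
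\cite{AA} the algebra $A/I$ is finite. Under the hypotheses of \cite{AAJZ}
on $[K,K]$, a prime quotient satisfying $s_4$ would give three nonzero
orthogonal idempotents in $M_k(E)$ with $k\le2$. So there is no such
quotient, and $A$ is small by Lemma~\ref{L:fin}. Finitely generated nil
algebras, as in \cite{AH}, are small by Shirshov's theorem.
\end{remark}

\section{The induction step}\label{S:ind}

It remains to prove Theorem~\ref{T:small}. We return to the setting of
Section~\ref{S:stat}, in either of the two cases, and abbreviate
$\h:=\g(A)^{(i)}$. For $n\ge2$ let
\begin{equation}
\el_n:=\theta\bigl([\pi(X),A_{n-1}]\bigr).
\end{equation}
These are finite modules, increasing with $n$. By repeated use of
\eqref{E:cyc}, a commutator of two words of total length $n$ is a sum of
commutators $[x,w]$ with $x\in X$ and $|w|=n-1$. Hence
\begin{equation}\label{E:ln}
\el_n=\pi\bigl(\el(\F)\cap\F_{\le n}\bigr),\qquad
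\el(A)=\bigcup_n\el_n .
\end{equation}

\begin{proposition}\label{P:step}
There is an $n_0\geq 2$ such that
\begin{equation}\label{E:step}
\el_{n+1}\ \subseteq\ \el_n+[\,\el_n\cap\h,\ \el_n\cap\h\,],
\qquad n\ge n_0 .
\end{equation}
\end{proposition}

\begin{proof}
Take $S$ from Theorem~\ref{T:alm}. Since $S$ does not depend on $m$, we may
apply that theorem with
\[
m:=S .
\]
Let $n_0$ be the resulting bound, and let $n\geq n_0$, $a\in A_n$ and
$x\in X$. By \eqref{E:alm} there is a $z\in J_m\cap\F_{\le n+S}$ with
$a-\pi(z)\in A_{n-1}$. Thus
\[
\theta([\pi(x),a])\equiv\pi\bigl(\theta([x,z])\bigr)\pmod{\el_n}.
\]
By Lemma~\ref{L:her}, applied in $\F$, the element $\theta([x,z])$ lies in
$W_m=[U_m,U_m]$. It also lies in $\F_{\le n+S+1}$. As $U_m$ is graded, it
is a sum of brackets $[u,u']$ of homogeneous elements $u,u'\in U_m$ with
\[
\deg u+\deg u'\le n+S+1,\qquad \deg u\ge S+1,\qquad \deg u'\ge S+1 .
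\]
Hence $\deg u\le n$ and $\deg u'\le n$. Since
$U_m\subseteq\g(\F)^{(i)}\subseteq\el(\F)$, equation \eqref{E:ln} shows
that $\pi(u)$ and $\pi(u')$ lie in $\el_n\cap\h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:small}]
The module $\el_{n_0}\cap\h$ is finite, as $\Phi$ is noetherian. Let
$\h_0\subseteq\h$ be the Lie subalgebra which it generates. We claim that
\begin{equation}\label{E:claim}
\el_n\subseteq\el_{n_0}+\h_0,\qquad n\ge n_0 .
\end{equation}
For $n=n_0$ there is nothing to show. Assume \eqref{E:claim} for some $n$.
Since $\h_0\subseteq\h$, we obtain
\begin{equation}\label{E:mod}
\el_n\cap\h\subseteq(\el_{n_0}\cap\h)+\h_0=\h_0 .
\end{equation}
Now \eqref{E:step} gives \eqref{E:claim} for $n+1$.

Thus \eqref{E:claim} and \eqref{E:mod} hold for all $n\ge n_0$. As
$\h\subseteq\el(A)=\bigcup_n\el_n$, we get $\h=\h_0$ and
$\el(A)=\el_{n_0}+\h$. These are the two assertions.
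\end{proof}

\appendix
\section{Examples}

We show that no condition in Theorem~\ref{T:main} follows from the other
two, even for finitely generated algebras. We also show that
Corollary~\ref{C:ab}(a) does not carry over to $[K,K]$. Throughout,
$\Phi=F$ is a field.

\smallskip\noindent
{\bf Condition (a).} Let $A$ be the unital algebra generated by $x,y$ with
the relation $xy=1$. Its commutator ideal $I$ is the algebra of infinite
matrices with finitely many nonzero entries \cite{Jac}. It is simple and
not PI, so (c) holds. The subspace $[I,I]$ has codimension one in $I$, so
(b) holds. But $I$ is locally finite and infinite-dimensional, so (a)
fails.

\smallskip\noindent
{\bf Condition (b).} Let $\operatorname{char}F\neq2$ and
\[
\Gamma:=\langle a,b,c\mid a^2=b^3=c^7=abc\rangle .
\]
This group is perfect. Its center is infinite cyclic, and the quotient by
the center is the Fuchsian triangle group of type $(2,3,7)$, see
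\cite{Mil}. Abelian subgroups of a Fuchsian group are cyclic. Hence two
elements of $\Gamma$ which commute modulo the center commute.

Let $H$ be the integral Heisenberg group with generators $h_1,h_2$. Let $G$
be the central product of $\Gamma$ and $H$ in which the two centers are
identified. The commutator subgroup of $G$ is $\Gamma$, and
$G/\Gamma=\Z^2$. Denote the image of $g\in G$ in $\Z^2$ by $\bar g$.
Suppose that $g=\gamma h$ and $g'=\gamma'h'$ commute, where
$\gamma,\gamma'\in\Gamma$ and $h,h'\in H$. Then $\gamma,\gamma'$ commute
modulo the center, so they commute, and then so do $h,h'$. Therefore
\begin{equation}\label{E:det}
gg'=g'g\quad\Longrightarrow\quad\det(\bar g,\bar g')=0 .
\end{equation}

Let $A=F[G]$, and let $\omega$ be the augmentation ideal of $F[\Gamma]$.
Then $I=\sum_{h\in H}\omega h$. As $\Gamma$ is perfect, we have
$\omega^2=\omega$. Hence $I$ is generated by the elements
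$(\gamma^{\pm1}-1)h$ with $\gamma\in\{a,b,c\}$ and
$h\in\{1,h_1^{\pm1},h_2^{\pm1}\}$. So (a) and (c) hold.

Choose a point $g_0$ in each conjugacy class of $G$ and set
$f(gg_0g^{-1}):=\det(\bar g,\bar g_0)\in F$. This is well defined by
\eqref{E:det}, and $f(gg')-f(g'g)=\det(\bar g,\bar g')$. Let $f_n$ be the
linear form on $A$ which agrees with $f$ on the group elements above
$(n,1)$ and vanishes on all other group elements. The value $f_n([g,g'])$
depends only on $\bar g$ and $\bar g'$, so $f_n$ vanishes on $[A,I]$.
Moreover, $f_n([h_1,h_1^{n'-1}h_2])$ is $1$ for $n=n'$ and $0$ otherwise.
Hence (b) fails.

\smallskip\noindent
{\bf Condition (c).} Let $\operatorname{char}F=2$ and $A=M_2(F[t])$. Then
$I=A$, so (a) and (b) hold. But $[A,A]=\sln_2(F[t])$ is nilpotent and
infinite-dimensional, hence not finitely generated.

\smallskip\noindent
{\bf The skew case.} Let $\operatorname{char}F\ne2$. Let $B$ be the free
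unital $F[t]$-algebra on $u,v$ modulo all words of length three. Give it
the $F[t]$-linear involution with $u^*=-u$ and $v^*=-v$. The symmetric
elements $B^+$ are spanned over $F[t]$ by $1,u^2,v^2,u\circ v$, and they
are central. The skew elements $B^-$ are spanned by $u,v,[u,v]$.

Let $A=M_2(F)\otimes B$, with the symplectic involution on the first
factor. It is finitely generated and has no nonzero commutative quotient.
We have direct sums of Lie algebras
\[
K=(\sln_2\otimes B^+)\oplus B^-,\qquad
[K,K]=(\sln_2\otimes B^+)\oplus F[t]\,[u,v].
\]
The last summand is abelian and infinite-dimensional, so $[K,K]$ is not
finitely generated. Thus in case (S) the two-dimensional representations
have to be taken into account, as is done in Definition~\ref{D:small}.

\end{document}
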